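# The exact Hausdorff measure of regular Lagrangian points for the Burgers equation with fractional Brownian data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molchan proved that the regular Lagrangian points of the one-dimensional inviscid Burgers equation with fractional Brownian initial velocity have Hausdorff dimension $H$. We find their exact Hausdorff measure, for every $H\in(0,1)$ and in every space dimension $d$. The gauge is $(2r^{2H}\log\log(1/r))^{d/2}$, and the Hausdorff measure is a deterministic multiple of the Eulerian volume. For $d=1$ we compute the constant, which changes form at $H=1/2$. We also remove the factor $e^{C\sqrt{\log T}}$ from Molchan's persistence bound and prove the matching lower bound.

## 1. Introduction

### The model

Fix $d\ge1$ and $0<H<1$, and put $\alpha=1+H$ and $\gamma=d(1-H)$. Let $\rho$ be an even measurable function on $\mathbb R^d\setminus\{0\}$, homogeneous of degree $-d-2\alpha$, and bounded between positive constants on the unit sphere. Let $\psi$ be the centred $C^1$ Gaussian field with covariance
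$$K(y,z)=\int e_y(\xi)\overline{e_z(\xi)}\rho(\xi)\,d\xi,\qquad e_y(\xi)=e^{i\xi\cdot y}-1-i\xi\cdot y .$$
The initial velocity $u_0=\nabla\psi$ is $H$-self-similar with stationary increments. For $d=1$ and
$$\rho(\xi)=c_H|\xi|^{-3-2H},\qquad c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi),$$
it is standard two-sided fractional Brownian motion (fBm).

The inviscid solution of $\partial_tu+(u\cdot\nabla)u=0$ is $u(t,x)=(x-y_t(x))/t$, where $y_t(x)$ minimises $\psi(y)+|x-y|^2/(2t)$. The minimiser is unique for almost every $x$.

The set $S_t$ of *regular Lagrangian points* consists of all $y$ that are minimisers for some $x$. Equivalently, it is the set where $|y|^2/2+t\psi(y)$ touches its convex envelope. It carries the Eulerian volume
$$\mu_t(E)=|\{x:y_t(x)\in E\}|.$$

### Previous results

Let $d=1$. Sinai [15] proved that $\dim S_t=1/2$ for $H=1/2$, and $\dim S_t=H$ was conjectured in 1992 [14, 15]. Handa [5] proved the lower bound. Molchan and Khokhlov [8] reduced the upper bound to a persistence estimate. Molchan [7] settled the conjecture by proving
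$$P(\psi\le1\text{ on }[-T,T])\le T^{-(1-H)}e^{C\sqrt{\log T}}.$$
Aurzada and Buck [1] found the same exponent for discrete analogues.

For $H=1/2$, Bertoin [2] described the solution by a subordinator. In that case the exact measure is accessible through classical Markovian results [11, 16]. I know of no exact gauge for $H\ne1/2$. For $d\ge2$, which is the adhesion model of cosmology [17], I know of no proof even of the dimension.

Mönch [9] recently obtained sharp persistence asymptotics for fBm itself, rather than its integral, when $H<1/2$. His proof uses a total positivity property that we do not need.

### New results

Put
$$\varphi(r)=\big(2r^{2H}\log\log(1/r)\big)^{d/2}$$
for small $r>0$, and $\varphi(0)=0$. Let $\mathcal H^\varphi(E)=\lim_{\delta\to0}\inf\sum_i\varphi(\operatorname{diam}U_i)$, where the infimum is over covers of $E$ by arbitrary sets of diameter less than $\delta$.

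Let $(\mathcal K,\|\cdot\|)$ be the Cameron–Martin space of $\psi$. For a continuous function $f$, define
$$M(f,U)=\big|\{p\in\mathbb R^d:\ y\mapsto f(y)-p\cdot y\text{ attains its minimum over }\mathbb R^d\text{ in }U\}\big|,$$
and set
$$\kappa=\sup\{M(f,U):\ \|f\|\le1,\ U\text{ compact},\ \operatorname{diam}U\le1\}.$$

**Theorem 1.** We have $0<\kappa<\infty$. For every $t>0$, almost surely,
$$\mu_t(E)=\kappa\,t^d\,\mathcal H^\varphi(S_t\cap E)\qquad\text{for all Borel }E\subset\mathbb R^d .$$
In particular, $\dim S_t=dH$.

Molchan defines the regular set as $\operatorname{supp}\mu_t\subset S_t$. By Theorem 1 the two sets differ by an $\mathcal H^\varphi$-null set, so the theorem holds for either definition.

**Theorem 2.** If $d=1$ and $u_0$ is standard fBm, then
$$\kappa=1\quad(H\ge\tfrac12),\qquad \kappa=\Gamma(H+\tfrac12)\sqrt{\frac{\sin\pi H}{\Gamma(2H)}}\quad(H<\tfrac12).$$

Thus two regular particles that start at $a<b$ are at distance exactly $\kappa t\,\mathcal H^\varphi(S_t\cap[a,b])$ at time $t$.

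Write $B_r$ for the closed ball of radius $r$ about $0$. The symbol $\asymp$ denotes two-sided bounds with constants depending only on $d,H,\rho$.

**Theorem 3.** For $0<r\le1$ and $T\ge1$,
$$P(S_1\cap B_r\ne\emptyset)\asymp r^{d(1-H)},$$
$$P(\psi\le1\text{ on }B_T)\asymp P(\psi(y)\le0\text{ for }1\le|y|\le T)\asymp T^{-d(1-H)}.$$
If $d=1$, the mean number per unit length of gaps of $S_1$ longer than $r$ is $\asymp r^{-H}$ for small $r$.

There are two main ideas. First, conditioning $\psi$ to lie above a wall moves it by a bounded number of standard deviations at every scale (Section 3). The analogous absence of entropic repulsion for stationary fields with neutral spectrum is stated as a heuristic in [4]. Second, a family of disjoint Cameron–Martin translates replaces independence between scales (Section 6).

## 2. Preliminaries

Let $\mathcal X=\{f\in C^1(\mathbb R^d):f(0)=0,\ \nabla f(0)=0\}$, with seminorms $[f]_R=\sup_{B_R}|\nabla f|$. The maps
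$$\theta_xf(y)=f(x+y)-f(x)-\nabla f(x)\cdot y,\qquad D_rf(y)=r^{-\alpha}f(ry)$$
preserve the law of $\psi$ and are unitary on $\mathcal K$. Almost surely $\nabla\psi$ is locally Hölder of every order below $H$. Also $[\psi]_R=o(R)$ as $R\to\infty$, because $E[\psi]_R=CR^H$.

The space $\mathcal K$ consists of the functions $f(y)=\int e_yF\rho\,d\xi$ with $F(-\xi)=\overline{F(\xi)}$ and $\|f\|^2=\int|F|^2\rho<\infty$. They satisfy $|\nabla f(y)|\le C\|f\||y|^H$. The space contains $\mathcal D=C_c^\infty(\mathbb R^d\setminus\{0\})$, with $F=(2\pi)^{-d}\hat f/\rho$.

We use the following published results.

* **Gaussian measures** [3]. The unit ball $\mathfrak B$ of $\mathcal K$ is compact in $\mathcal X$. For $h\in\mathcal K$, the Cameron–Martin formula reads
$$P(\psi\in E+h)=E\big[1_E(\psi)e^{-\langle\psi,h\rangle-\|h\|^2/2}\big].$$
If $N$ is a measurable seminorm with $N\le\sigma\|\cdot\|$ on $\mathcal K$, then $Ee^{sN(\psi)}\le e^{sEN(\psi)+\sigma^2s^2/2}$.
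* **Prékopa** [12]. Marginals of log-concave functions are log-concave.
* **Hargé** [6]. Let $X$ be a centred Gaussian vector, $W$ a convex set of positive probability, and $g\ge0$ a convex function. Then
$$E\big[g(X-E[X\mid X\in W])\mid X\in W\big]\le Eg(X).$$

Put $\omega(s)=\min(s,1/s)$, so that $\omega(s)\omega(s')\le\omega(ss')$. Fix $0<\beta<\beta_0:=\min(H,1-H)$. Let $A_k=\{2^k\le|y|<2^{k+1}\}$. Fix a nonnegative $\chi\in\mathcal D$, supported in $\{1/2<|y|<4\}$, with $\chi\ge1$ on $A_0$. Put $\chi_k=2^{k\alpha}\chi(2^{-k}\cdot)$.

**Lemma 4.**

(a) $|K(y,z)|+|y||\nabla_yK(y,z)|\le C|y|^\alpha|z|^\alpha\omega(|y|/|z|)^\beta$.

(b) For $g,g'\in\mathcal D$, $|\langle g,D_sg'\rangle|\le C_{g,g'}\omega(s)^\beta$. Consequently $\|\sum c_k\chi_k\|^2\le C\sum c_k^2$.

(c) For $f\in\mathcal K$, $\sum_{k\in\mathbb Z}\big(2^{-k\alpha}\sup_{B_{2^k}}|f|\big)^2\le C\|f\|^2$.

(d) $\mathcal D$ is dense in $\mathcal K$. Every nonnegative $f\in\mathcal K$ is a limit of nonnegative elements of $\mathcal D$.

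*Proof.* (a) Both $|e_y(\xi)|$ and $|y||\nabla_ye_y(\xi)|$ are at most $C\min(u,u^2)\le Cu^\alpha\omega(u)^{\beta_0}$, where $u=|y||\xi|$. So the left side is at most
$$C|y|^\alpha|z|^\alpha\int_0^\infty\big(\omega(|y|s)\,\omega(|z|s)\big)^{\beta_0}\frac{ds}s .$$
Bound the integrand by $\omega(|y|/|z|)^\beta\omega(|y|s)^{\beta_0-\beta}$.

(b) For $s\ge1$ the Fourier transform of $D_sg'$ is bounded by $Cs^{-\alpha-d}$, and $\hat g/\rho$ is integrable. For $s<1$ use unitarity. The second assertion follows from Schur's test.

(c) Take any $z_k\in B_{2^k}$. The bound in (a) increases with $|y|$ and with $|z|$. Hence the vectors $v_k=2^{-k\alpha}K(z_k,\cdot)$ satisfy $|\langle v_k,v_l\rangle|\le C2^{-\beta|k-l|}$. Their Gram matrix is bounded on $\ell^2$, so $\sum\langle f,v_k\rangle^2\le C\|f\|^2$.

(d) If $f\perp\mathcal D$, the tempered distribution $F$ has Fourier transform supported at $0$, so $F$ is a polynomial. By homogeneity, no nonzero polynomial lies in $L^2(\rho)$. Thus $\mathcal D$ is dense.

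Now let $f\ge0$ and $g\in\mathcal D$. Put $c_k=2^{-k\alpha}\sup_{A_k}g_-$, where $g_-=\max(-g,0)\le|g-f|$. Then $g+\sum c_k\chi_k$ is a nonnegative element of $\mathcal D$. By (b) and (c), it lies within $C\|g-f\|$ of $f$. ∎

We record two properties of $M$. The first is scaling:
$$M(\theta_xf,U)=M(f,x+U),\qquad M(\lambda^{-1}D_rf,U)=(\lambda r^H)^{-d}M(f,rU).\tag{1}$$
The second is upper semicontinuity. If $f_n\to f$ in $\mathcal X$ and $U_n\to U$ are compact sets converging in the Hausdorff metric, then
$$\limsup M(f_n,U_n)\le M(f,U).\tag{2}$$
Indeed, the sets of slopes $p$ are uniformly bounded, and a slope counted for infinitely many $n$ is counted for $(f,U)$. Fatou's lemma gives (2).

Every slope counted in $M(f,U)$ belongs to $\nabla f(U)$. With (1), this shows $\kappa<\infty$. The function $f=\sum_{k\ge0}2^{-kH}\chi_k\in\mathcal K$ satisfies $f(y)\ge|y|/2$ for $|y|\ge1$. Hence $M(f,B_1)\ge|B_{1/2}|$, and (1) gives $\kappa>0$.

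From now on write
$$q(y)=|y|^2/2,\qquad\Phi=\psi+q,\qquad S=S_1,\qquad\mu=\mu_1=M(\Phi,\cdot).$$
Since $\theta_xq=q$, the random measure $M(\psi+\zeta q,\cdot)$ is stationary for each $\zeta>0$. It is nonzero, and its mass on $B_1$ is at most $C(\zeta+[\psi]_1)^d$. Therefore
$$E\,M(\psi+\zeta q,U)=c_\zeta|U|,\qquad0<c_\zeta<\infty.\tag{3}$$

## 3. Conditioning above a wall

A *wall* is a continuous function $b$ on a set $\Omega\subset\mathbb R^d\setminus\{0\}$. Define
$$W_b=\{\psi+b\ge0\text{ on }\Omega\},\qquad L_b(r)=1+\sup_{z\in\Omega}\frac{b_-(z)}{|z|^\alpha}\,\omega(|z|/r)^\eta .$$
The number $\eta\in(0,\beta/2)$ is fixed in the next proof and depends only on $d,H,\rho$. Note that $L_b\equiv1$ if $b\ge0$.

**Proposition 5.** The following hold with constants independent of $\Omega$ and $b$.

(i) Let $N$ be a continuous seminorm on $\mathcal X$ with $N\le\sigma\|\cdot\|$ on $\mathcal K$. If $P(W_b)>0$, then for all $r>0$ and $s\ge0$,
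$$E\big[e^{sN(D_r\psi)}\mid W_b\big]\le\exp\big(C_NL_b(r)s+\sigma^2s^2/2\big).$$

(ii) For continuous $h\ge0$ on $\Omega$,
$$P(W_{b+h})\le P(W_b)\exp\Big(C\sum_kL_b(2^k)\,2^{-k\alpha}\sup_{A_k\cap\Omega}h\Big),$$
provided the sum is finite. Empty suprema are zero.

*Proof.* It suffices to treat finite $\Omega$. In general, $W_b$ is the decreasing intersection of the corresponding events for finite sets increasing to a dense subset of $\Omega$, and both bounds pass to the limit.

*Step 1: the conditional mean is a potential.* The vector $X=(\psi(z))_{z\in\Omega}$ is nondegenerate, because $\mathcal D\subset\mathcal K$. The function $\mathcal F(b)=\log P(W_b)$ on $\mathbb R^\Omega$ is smooth and increasing in each coordinate. It is concave by Prékopa's theorem.

Put $\nu_z=\partial\mathcal F/\partial b(z)\ge0$. Differentiating the Cameron–Martin formula in the direction $K(y,\cdot)$ gives
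$$m(y):=E[\psi(y)\mid W_b]=\sum_{z\in\Omega}K(y,z)\nu_z .$$
Write $m=\sum m_k$, where
$$m_k=\sum_{z\in A_k\cap\Omega}\nu_zK(\cdot,z),\qquad\text{and put}\qquad a_k=2^{k\alpha}\sum_{z\in A_k\cap\Omega}\nu_z .$$
Lemma 4(a) gives
$$|\langle m_k,m_l\rangle|\le Ca_ka_l2^{-\beta|k-l|}.\tag{4}$$

The field $\psi$ is a linear function of $X$ plus an independent field. Integrating out the latter and applying Hargé's inequality, we get
$$E[g(\psi-m)\mid W_b]\le Eg(\psi)\tag{5}$$
whenever $g$ is a continuous seminorm or the exponential of one.

*Step 2: an inequality on each annulus.* By (5), scaling and Markov's inequality, there is a constant $C_0$ such that, for each $k$,
$$P\big(|\psi-m|\le C_02^{k\alpha}\text{ on }A_k\mid W_b\big)\ge\tfrac12 .$$
Let $h=C_02^{k\alpha}-m-b$ on $A_k\cap\Omega$, and $h=0$ on the rest of $\Omega$. Then $P(W_{b+h})\ge P(W_b)/2$. By concavity,
$$-\log2\le\mathcal F(b+h)-\mathcal F(b)\le\sum_z\nu_zh(z).$$
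With $\ell_k=2^{-k\alpha}\max_{A_k\cap\Omega}b_-$, this gives
$$\langle m_k,m\rangle=\sum_{z\in A_k\cap\Omega}\nu_zm(z)\le\log2+(C_0+\ell_k)a_k.\tag{6}$$

*Step 3: localisation.* We use exponential weights, as in Agmon's estimates for Schrödinger operators. Fix $j\in\mathbb Z$, and put
$$w_k=2^{-2\eta|k-j|},\qquad Y^2=\sum_kw_k^2a_k^2 .$$
The function $g=\sum w_ka_k\chi_k$ has $\|g\|\le CY$ by Lemma 4(b). Since $\nu\ge0$ and $\chi\ge0$, we also have $\langle\sum w_km_k,g\rangle\ge Y^2$. Hence, with $c_0>0$ independent of $\eta$,
$$c_0Y^2\le\Big\|\sum_kw_km_k\Big\|^2=\sum_kw_k^2\langle m_k,m\rangle-\frac12\sum_{k,l}(w_k-w_l)^2\langle m_k,m_l\rangle .$$

We have $(w_k-w_l)^2\le w_kw_l(2^{2\eta|k-l|}-1)$. By (4), the last term is at most
$$CY^2\sum_{n\in\mathbb Z}2^{-\beta|n|}(2^{2\eta|n|}-1)$$
in absolute value. Fix $\eta$ so small that this is at most $c_0Y^2/2$.

By definition, $\ell_k\le CL_b(2^j)2^{\eta|k-j|}$. So (6) and the Cauchy–Schwarz inequality give $c_0Y^2/2\le C+CL_b(2^j)Y$. Therefore
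$$a_j\le Y\le CL_b(2^j).\tag{7}$$

*Step 4: conclusion.* Part (ii) follows from (7) and the concavity bound $\mathcal F(b+h)-\mathcal F(b)\le\sum\nu_zh(z)$.

For (i), note that $L_b(r')\le L_b(r)\omega(r'/r)^{-\eta}$. Lemma 4(a) and (7) give
$$|\nabla m(y)|\le C|y|^H\sum_ka_k\,\omega(2^{-k}|y|)^\beta\le C|y|^HL_b(|y|).$$
As $\eta<H$, it follows that $[D_rm]_R\le C_RL_b(r)$ for every $R$. Hence $N(D_rm)\le C_NL_b(r)$. Apply (5) and Gaussian concentration to $\exp(sN(D_r(\psi-m)))$ to obtain (i). ∎

## 4. The field seen from a typical regular point

The next proof uses a lattice approximation. A similar device is used at the maximum of fBm in [9].

**Proposition 6.** Let $N$ and $\sigma$ be as in Proposition 5. For every open ball $O$, every $r>0$ and every $s\ge0$,
$$E\int_Oe^{sN(D_r\theta_x\psi)}\,\mu(dx)\le C|O|\exp\big(C_Ns+\sigma^2s^2/2\big).$$

*Proof.* Let $\varepsilon\to0$ through powers of $2$. Let $x(p)$ and $x_\varepsilon(p)$ minimise $\Phi(y)-p\cdot y$ over $\mathbb R^d$ and over $\varepsilon\mathbb Z^d$, respectively. These minimisers are subgradients of finite convex functions of $p$, so they are unique for almost every $p$. For such $p$ we have $x_\varepsilon(p)\to x(p)$, because $\Phi$ is continuous and superlinear.

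A lattice point $x$ is a lattice minimiser exactly when
$$\theta_x\psi+b_v\ge0\ \text{ on }\varepsilon\mathbb Z^d\setminus\{0\},\qquad\text{where } b_v(y)=q(y)-v\cdot y,\quad v=p-\nabla\Phi(x).$$
Testing this at the $2d$ nearest neighbours of $0$ gives
$$|v|\le\sqrt d\,[\theta_x\Phi]_\varepsilon.\tag{8}$$

By stationarity, $J_\varepsilon=\int P(W_{b_v})\,dv$ equals $E|\{p:x_\varepsilon(p)=x\}|$ for each lattice point $x$. By (8), $x_\varepsilon(p)\in B_1$ forces $|p|\le C[\Phi]_2$. Summing over the lattice points of $B_1$ gives $J_\varepsilon\le C\varepsilon^d$.

By (8) and Hölder continuity, for almost every $p$ we have
$$|p-\nabla\Phi(x_\varepsilon(p))|\le\varepsilon^{H-\eta/2}$$
for all small $\varepsilon$. Also, $x\mapsto\theta_x\psi$ is continuous in $\mathcal X$. By Fatou's lemma and stationarity, the expectation in the statement is at most
$$\liminf_{\varepsilon\to0}\ \#(O\cap\varepsilon\mathbb Z^d)\int_{|v|\le\varepsilon^{H-\eta/2}}E\big[e^{sN(D_r\psi)};W_{b_v}\big]\,dv .$$

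For these $v$, and for $\varepsilon\le r^2$,
$$L_{b_v}(r)\le1+\sup_{|z|\ge\varepsilon}|v||z|^{-H}(|z|/r)^\eta\le1+\varepsilon^{\eta/2}r^{-\eta}\le2 .$$
Proposition 5(i) and the bound on $J_\varepsilon$ finish the proof. ∎

Define the upper density
$$\Theta(x)=\lim_{\delta\to0}\ \sup\Big\{\frac{\mu(U)}{\varphi(\operatorname{diam}U)}:\ x\in U,\ U\text{ compact},\ 0<\operatorname{diam}U<\delta\Big\}.$$

**Proposition 7.** Almost surely, $\Theta\le\kappa$ at $\mu$-almost every point.

*Proof.* We first prove the upper half of a Strassen-type law. For $R\in\mathbb N$ and rational $\delta>0$, let $N$ be the Minkowski functional of $\mathfrak B+\{f\in\mathcal X:[f]_R\le\delta\}$. It is a continuous seminorm, and we may take $\sigma=1$.

Put $\lambda_k=\sqrt{2\log k}$. For large $k$, Proposition 6 and Chernoff's bound give
$$E\,\mu\{x\in O:N(D_{2^{-k}}\theta_x\psi)>(1+\delta)\lambda_k\}\le C|O|e^{-((1+\delta)\lambda_k-C_N)^2/2}.$$
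This is summable in $k$. Apply the Borel–Cantelli lemma for all $R$ and $\delta$, and for a sequence of balls exhausting $\mathbb R^d$. Almost surely, for $\mu$-almost every $x$, the distance from $\lambda_k^{-1}D_{2^{-k}}\theta_x\psi$ to $\mathfrak B$ tends to zero in every seminorm $[\cdot]_R$.

Fix such an $x$, and put
$$g_r=\frac{D_r\theta_x\Phi}{\sqrt{2\log\log(1/r)}} .$$
The set $\mathfrak B$ is compact and invariant under each $D_s$. The map $(s,f)\mapsto D_sf$ is continuous, and $D_rq=r^{1-H}q\to0$. Writing $r=s2^{-k}$ with $1\le s<2$, we conclude that every sequence $r_n\to0$ has a subsequence along which $g_{r_n}$ converges to an element of $\mathfrak B$.

Now take compact sets $U_n\ni x$ with $r_n=\operatorname{diam}U_n\to0$ and $\mu(U_n)/\varphi(r_n)\to\Theta(x)$. Along a subsequence, $g_{r_n}\to f\in\mathfrak B$ and $(U_n-x)/r_n\to U$, where $\operatorname{diam}U\le1$. By (1) and (2),
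$$\Theta(x)=\lim M\big(g_{r_n},(U_n-x)/r_n\big)\le M(f,U)\le\kappa .\qquad∎$$

## 5. Proof of Theorem 3

*Step 1: a first moment bound.* This step starts from a $d$-dimensional version of Molchan's argument [7]. Suppose that $\psi(y)+\zeta q(y)\ge r^H|y|$ for all $|y|\ge r$. Then every slope $|p|<r^H$ is counted in $M(\psi+\zeta q,B_r)$. By (3) and Markov's inequality, this event has probability at most $C_\zeta r^\gamma$.

Its wall $b=\zeta q-r^H|y|$ on $\{|y|\ge r\}$ has $L_b\le2$. For $n\ge0$ define
$$W(\zeta,n,r)=\{\psi(y)+\zeta q(y)+nr^H|y|\ge0\text{ for }|y|\ge r\}.$$
Proposition 5(ii) with $h=(n+1)r^H|y|$ gives
$$P(W(\zeta,n,r))\le C_\zeta e^{Cn}r^\gamma.\tag{9}$$

*Step 2: the hitting probability.* Let $r\le1$ and $G_r=[D_r\psi]_1$, so that $[\Phi]_r\le(G_r+1)r^H$. If $x\in S\cap B_r$, then for all $y$,
$$\Phi(y)\ge\Phi(x)+\nabla\Phi(x)\cdot(y-x)\ge-(G_r+1)r^H(2r+|y|).\tag{10}$$
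So if also $n-1\le G_r<n$, the event $W(1,3n+3,r)$ occurs. Its wall is nonnegative. By Proposition 5(i), conditionally on this event, $G_r\ge n-1$ has probability at most $Ce^{-cn^2}$. With (9), this gives
$$P(S\cap B_r\ne\emptyset,\ n-1\le G_r<n)\le Ce^{Cn-cn^2}r^\gamma.\tag{11}$$
Summing over $n\ge1$ proves the upper bound.

For the lower bound, let $O$ be the interior of $B_r$. For $x\in O$,
$$\mu(O)\le M(\theta_x\Phi,B_{2r})\le Cr^{dH}\big(1+[D_r\theta_x\psi]_2\big)^d .$$
Proposition 6 therefore gives $E\mu(O)^2\le Cr^{d+dH}$. Since $E\mu(O)=cr^d$, the Cauchy–Schwarz inequality yields $P(\mu(O)>0)\ge cr^\gamma$, as required.

Comparing this lower bound with the tail of (11), we also find a fixed $n_0$ such that
$$P(W(1,n_0,r))\ge cr^\gamma\qquad(0<r\le1).\tag{12}$$

*Step 3: persistence.* Let $p_1(T)=P(\psi\le1\text{ on }B_T)$ and $p_0(T)=P(\psi(y)\le0\text{ for }1\le|y|\le T)$. Put $r=1/T$ and $\Omega=\{r\le|y|\le1\}$. By symmetry and scaling,
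$$p_0(T)=P(\psi\ge0\text{ on }\Omega),\qquad p_1(T)=P(\psi\ge-r^\alpha\text{ on }B_1).$$
We apply Proposition 5 to the zero wall on $\Omega$ four times.

* Part (ii) with $h=q+n_0r^H|y|$, together with (12), gives $p_0(T)\ge cT^{-\gamma}$.
* By part (i), $\sum_{k\ge1}2^{-k}[\psi]_{2^k}$ has bounded conditional expectation. So for a fixed $\zeta$, with conditional probability at least $1/2$, we have $|\psi|\le\zeta q$ outside $B_1$. Hence $p_0(T)\le2P(W(\zeta,0,r))\le CT^{-\gamma}$.
* Part (ii) with $h=r^\alpha$ gives $p_1(T)\le Cp_0(T)$.
* By part (i), for a fixed $C_1\ge1$, with conditional probability at least $1/2$ we have $|\psi|\le(C_1r)^\alpha$ on $B_r$. By scaling, $p_1(T/C_1)\ge p_0(T)/2$.

Together these prove $p_0(T)\asymp p_1(T)\asymp T^{-\gamma}$.

*Step 4: gaps.* Let $d=1$. The closed set $S$ is stationary and unbounded in both directions. It is Lebesgue-null by Step 2. Let $\mathcal N(s)$ be the intensity of gaps longer than $s$. In a gap of length $\ell$, the points $x$ with $S\cap[x,x+r]\ne\emptyset$ have measure $\min(\ell,r)$. Campbell's formula gives
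$$\int_0^r\mathcal N(s)\,ds=P(S\cap[0,r]\ne\emptyset)\asymp r^{1-H}.$$
Since $\mathcal N$ is nonincreasing, $\mathcal N(r)\le Cr^{-H}$. For $R>1$ and $r\le1/R$ we also get $c(Rr)^{1-H}\le Cr^{1-H}+Rr\mathcal N(r)$. A large fixed $R$ gives $\mathcal N(r)\ge cr^{-H}$. ∎

## 6. The lower bound on the density

We first choose a near-optimal profile that is stable under perturbations.

**Lemma 8.** Let $0<\kappa'<\kappa$. There exist $f\in\mathcal K$, $\delta\in(0,1)$ and a compact neighbourhood $V$ of $0$ with $\operatorname{diam}V\le1$, such that:

(a) $\|f\|<1$, $f$ vanishes near $0$, $0\le f(y)\le C_f|y|$, and $|\langle f,D_sf\rangle|\le C_f\omega(s)^\beta$.

(b) If $\Psi$ is continuous, $\Psi\ge f-\delta(1+|y|)$ on $\mathbb R^d$, and $\Psi\le f+\delta$ on $B_1$, then $M(\Psi,V)>\kappa'$.

*Proof.* By (1), we can choose $f_0$ and a compact $U$ with $\|f_0\|<1$, $\operatorname{diam}U<1$ and $M(f_0,U)>\kappa'$. Applying $\theta_x$ at one of the minimisers $x\in U$, we may assume that $0\in U$ and $f_0\ge0$. Let $V\subset B_1$ be a compact neighbourhood of $U$ of diameter at most $1$.

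Minimisers of $f_0(y)-p\cdot y$ are subgradients of the Legendre transform of $f_0$. That convex function is differentiable at almost every point where it is finite. So there is a compact set $\Sigma$ with $|\Sigma|>\kappa'$ such that, for each $p\in\Sigma$, the minimiser is unique and lies in $U$.

Let $R=2+\max_\Sigma|p|$ and
$$\Lambda=2R\sum_{j\ge k}2^{-jH}\chi_j .$$
By Lemma 4(b), we can fix $k\ge1$ so that $\|f_0\|+\|\Lambda\|<1$. Then $\Lambda=0$ on $B_1$, $0\le\Lambda\le C|y|$ everywhere, and $\Lambda\ge R|y|$ for $|y|\ge2^k$.

By compactness, there is $\delta\in(0,1)$ such that
$$f_0(y)-p\cdot y\ge\min_{z\in U}\big(f_0(z)-p\cdot z\big)+(2^k+5)\delta\tag{13}$$
for all $p\in\Sigma$ and $y\in B_{2^k}\setminus\operatorname{int}V$. By Lemma 4(d), choose a nonnegative $g\in\mathcal D$ with $\|g\|+\|\Lambda\|<1$ and $|g-f_0|\le\delta$ on $B_{2^k}$. Put $f=g+\Lambda$.

Then (a) holds. Its last bound follows by summing Lemma 4(b) term by term, using $\omega(s2^{j-l})\le2^{j+l}\omega(s)$ for $j,l\ge0$ and $\beta<H$.

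For (b), let $p\in\Sigma$. We have $\Psi\le f_0+2\delta$ on $U$ and $\Psi\ge f_0-(2^k+2)\delta$ on $B_{2^k}$. By (13), the values of $\Psi(y)-p\cdot y$ on $B_{2^k}\setminus V$ exceed its minimum over $U$. For $|y|>2^k$,
$$\Psi(y)-p\cdot y\ge2|y|-\delta(1+|y|)>1>\Psi(0).$$
So the global minimum is attained in $V$, and $M(\Psi,V)\ge|\Sigma|$. ∎

**Proposition 9.** Almost surely, $\Theta\ge\kappa$ at $\mathcal H^\varphi$-almost every point of $S$.

*Proof.* Fix $0<\kappa'<\kappa$, and take $f,V,\delta$ from Lemma 8. Constants may now depend on these choices. Let $Q$ be a power of $2$, and put
$$r_j=Q^{-j},\qquad f_j=D_{1/r_j}f,\qquad f_I=\sum_{j\in I}f_j .$$
By Lemma 8(a), we can fix $Q$ large and $\vartheta\in(0,1)$ so that
$$\|f_I\|^2\le\vartheta\,\#I\ \text{ for all finite }I,\qquad C_f\sum_{i\ge1}Q^{-iH}\le\delta/2.\tag{14}$$

For large $n$, put
$$J=\{n,\dots,2n-1\},\qquad\varepsilon=Q^{-3n},\qquad\lambda=\sqrt{2\log n}.$$
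Let $\mathsf{Hit}$ be the set of $u\in\mathcal X$ such that $u+q$ has an affine minorant touching it at a point of $B_\varepsilon$. Define
$$\mathsf{Bad}_n=\{u\in\mathsf{Hit}:\ M(u+q,r_jV)\le\kappa'(\lambda r_j^H)^d\text{ for all }j\in J\}.$$
The set $\mathsf{Hit}$ is closed, and $\mathsf{Bad}_n$ is Borel by (2). We claim that for some $c>0$,
$$P(\psi\in\mathsf{Bad}_n)\le C\varepsilon^\gamma e^{-n^c}.\tag{15}$$

*Step 1: discarding atypical fields.* Put
$$Z_j(u)=|\langle u,f_j\rangle|+\sup_{B_1}|D_{r_j}u|,$$
where $\langle\cdot,f_j\rangle$ is the measurable linear extension of the inner product. The seminorm $Z=\sum_{j\in J}Z_j$ has $EZ(\psi)\le Cn$.

By Lemma 8(a), the Gram matrix of the $f_j$ is bounded on $\ell^2$. With Lemma 4(c), this gives $Z\le C\sqrt n\,\|\cdot\|$ on $\mathcal K$. Gaussian concentration therefore provides a constant $\tau$ such that $P(Z(\psi)>\tau n/2)\le Q^{-3nd}=\varepsilon^d$. For large $n$ we also have $P([D_\varepsilon\psi]_1>n-1)\le\varepsilon^d$.

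Since $d>\gamma$, it suffices to prove the bound (15) for
$$\mathsf B=\{u\in\mathsf{Bad}_n:\ Z(u)\le\tau n/2,\ [D_\varepsilon u]_1\le n-1\}.$$
Call $j\in J$ *tame* for $u$ if $Z_j(u)\le\tau$. Each $u\in\mathsf B$ has at least $n/2$ tame indices. For $I\subset J$, let $\mathsf B_I$ be the set of $u\in\mathsf B$ for which every $j\in I$ is tame.

*Step 2: for large $n$, the sets $\mathsf B_I+\lambda f_I$, $I\subset J$, are disjoint subsets of $\mathsf{Hit}$.* They lie in $\mathsf{Hit}$ because $f_I$ is nonnegative and vanishes on $B_\varepsilon$.

Suppose that $u+\lambda f_I=u'+\lambda f_{I'}$, with $u\in\mathsf B_I$, $u'\in\mathsf B_{I'}$ and $I\ne I'$. Let $j$ be the least element of $I\triangle I'$, and assume without loss of generality that $j\in I$. Then
$$\Psi:=\lambda^{-1}D_{r_j}(u'+q)=f+\lambda^{-1}D_{r_j}(u+q)+\mathcal R,$$
where $\mathcal R$ collects the indices greater than $j$. By (14),
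$$|\mathcal R(y)|\le\sum_{i\ge1}D_{Q^i}f(y)\le\delta|y|/2 .$$

Since $j$ is tame for $u$, we have $D_{r_j}(u+q)\le\tau+1$ on $B_1$. The deterministic inequality (10), applied to $u$ at radius $\varepsilon$, gives
$$D_{r_j}(u+q)(y)\ge-nQ^{-nH}(1+|y|)\qquad\text{for all }y.$$
So for large $n$, $\Psi$ satisfies the hypotheses of Lemma 8(b). By (1), $M(u'+q,r_jV)>\kappa'(\lambda r_j^H)^d$. This contradicts $u'\in\mathsf{Bad}_n$.

*Step 3: summing the translates.* Put
$$\pi_n=e^{-\lambda\tau-\vartheta\lambda^2/2}=n^{-\vartheta-o(1)}.$$
By the Cameron–Martin formula, tameness and (14),
$$P(\psi\in\mathsf B_I+\lambda f_I)\ge\pi_n^{\#I}P(\psi\in\mathsf B_I).$$
Sum over $I$, using Step 2 and Theorem 3:
$$C\varepsilon^\gamma\ge P(\psi\in\mathsf{Hit})\ge E\big[1_{\mathsf B}(\psi)(1+\pi_n)^{\#\{\text{tame }j\}}\big]\ge(1+\pi_n)^{n/2}P(\psi\in\mathsf B).$$
As $\vartheta<1$, this proves (15).

*Step 4: covering.* We follow the classical division into good and bad balls (compare [16]). For each $n$, cover a fixed ball $O$ by at most $C\varepsilon^{-d}$ balls $x+B_\varepsilon$ with deterministic centres. Call such a ball *bad* if $\theta_x\psi\in\mathsf{Bad}_n$. By (15),
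$$E\sum_{\text{bad balls}}\varphi(2\varepsilon)\le C(\log n)^{d/2}e^{-n^c}.$$
This is summable in $n$. So almost surely the points that lie in bad balls for infinitely many $n$ form an $\mathcal H^\varphi$-null set.

Let $y$ be any other point of $S\cap O$. For every large $n$, it lies in a ball $x+B_\varepsilon$ that is not bad, and $\theta_x\psi\in\mathsf{Hit}$. Hence for some $j\in J$,
$$\mu(x+r_jV)>\kappa'(\lambda r_j^H)^d=(\kappa'+o(1))\varphi(r_j).$$
The set $x+r_jV$ has diameter at most $r_j$. It contains $y$ for large $n$, because $V$ is a neighbourhood of $0$ and $\varepsilon/r_j\to0$. Thus $\Theta(y)\ge\kappa'$. Let $\kappa'\uparrow\kappa$ and $O\uparrow\mathbb R^d$ along sequences. ∎

## 7. Proof of Theorem 1

First let $t=1$. We use the density argument of Rogers and Taylor [13], and give the details in order to track the constant. Let $E$ be a bounded Borel set.

Fix $c>\kappa$. Let $E_\delta$ be the set of $x\in S\cap E$ such that $\mu(U)\le c\varphi(\operatorname{diam}U)$ for every compact $U\ni x$ of diameter less than $\delta$. Applying this to the closures of the sets in a fine cover, we see that $E_\delta$ has outer $\mu$-measure at most $c\mathcal H^\varphi(S\cap E)$. By Proposition 7, as $\delta\downarrow0$ the sets $E_\delta$ increase to a set of full $\mu$-measure in $E$. Hence $\mu(E)\le\kappa\mathcal H^\varphi(S\cap E)$.

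Conversely, fix $0<c<\kappa$, a small $\delta>0$, and a bounded open set $O\supset E$. Let $\mathcal U$ be the family of compact sets $U\subset O$ with $0<\operatorname{diam}U<\delta$ and $\mu(U)>c\varphi(\operatorname{diam}U)$. Choose disjoint sets $U_1,U_2,\dots\in\mathcal U$ successively, each with diameter at least half the supremum still available. Then
$$\sum_i\varphi(\operatorname{diam}U_i)\le\mu(O)/c.$$
In particular, either the process stops or the diameters tend to zero.

Let $y\in E$ satisfy $\Theta(y)\ge\kappa$ and lie outside $U_1,\dots,U_n$. Then $y$ belongs to some $U\in\mathcal U$ disjoint from these sets. This $U$ must meet a first $U_i$, with $i>n$, and $\operatorname{diam}U\le2\operatorname{diam}U_i$.

So $E\cap\{\Theta\ge\kappa\}$ is covered by $U_1,\dots,U_n$ and by sets of diameter at most $5\operatorname{diam}U_i$, $i>n$. Since $\varphi(5r)\le C\varphi(r)$, the contribution of the latter sets vanishes as $n\to\infty$. Letting $\delta\to0$ and using Proposition 9 gives $c\mathcal H^\varphi(S\cap E)\le\mu(O)$. By outer regularity, $\kappa\mathcal H^\varphi(S\cap E)\le\mu(E)$.

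For general $t$, put $L=t^{1/(1-H)}$. Then
$$q(Ly)+t\psi(Ly)=L^2\big(q(y)+D_L\psi(y)\big).$$
So $(S_t,\mu_t)$ has the law of $(LS,\,L^d\mu(\cdot/L))$. Since $\mathcal H^\varphi(LE)=L^{dH}\mathcal H^\varphi(E)$ and $L^{d(1-H)}=t^d$, the identity follows. Finally, $\mu_t$ is nonzero and locally finite, so $\dim S_t=dH$. ∎

## 8. Proof of Theorem 2

In dimension one,
$$\kappa=\sup\{f'(1):\ \|f\|\le1,\ f\ge0,\ \theta_1f\ge0\}.\tag{16}$$
To see this, suppose $M(f,U)>0$. Let $a<b$ be the extreme points of $U$ at which $f$ touches an affine minorant. Then $M(f,U)\le f'(b)-f'(a)$. The function $D_{b-a}\theta_af$ is admissible in (16), and its derivative at $1$ is at least $f'(b)-f'(a)$ because $b-a\le1$. Conversely, $M(f,[0,1])=f'(1)$ for every admissible $f$.

**The case $H\ge1/2$.** Since $Eu_0(1)^2=1$, we have $f'(1)\le\|f\|$. Equality holds for the unit vector with
$$f'(y)=Eu_0(1)u_0(y)=\tfrac12\big(1+|y|^{2H}-|y-1|^{2H}\big).$$
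For $H\ge1/2$ this derivative is nondecreasing. So $f$ is convex, hence admissible, and $\kappa=1$.

**The case $H<1/2$.** Let $\mathsf b=\Gamma(H+\frac12)^2/\Gamma(2H+1)$, and let $\nu$ be the probability measure on $(0,1)$ with density $\mathsf b^{-1}(y(1-y))^{H-1/2}$. Put
$$V(x)=\frac{\cot\pi H}{2\pi H}\int|x-y|^{-2H}\nu(dy).$$
We use the classical equilibrium identity (see, for example, [10])
$$\int_0^1|x-y|^{-2H}(y(1-y))^{H-1/2}\,dy=\frac\pi{\cos\pi H},\qquad0\le x\le1.$$
It shows that on $[0,1]$ the continuous function $V$ equals the constant
$$v=\frac1{2H\mathsf b\sin\pi H}.$$

Let $f_*\in\mathcal X$ be the convex function with $f_*''=\nu$. It corresponds to $F=-\hat\nu/(2\pi\xi^2\rho)$. The Fourier transform of $|\xi|^{2H-1}$ is $2\Gamma(2H)\cos(\pi H)|x|^{-2H}$. Hence
$$\|f_*\|^2=\frac1{4\pi^2c_H}\int|\hat\nu|^2|\xi|^{2H-1}d\xi=\int V\,d\nu=v,$$
and in the same way $\langle f,f_*\rangle=\int f''V$ for $f\in\mathcal D$.

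For $x>0$ we have $V(1+x)=V(-x)$. Differentiating under the integral gives
$$0<V''(1+x)\le C\min(x^{-3/2-H},x^{-2-2H}),\qquad|V'(1+x)|\le C\min(x^{-1/2-H},x^{-1-2H}).$$
Integrate by parts twice on $(1,\infty)$ and on $(-\infty,0)$. The boundary terms vanish, and for $f\in\mathcal D$ we obtain
$$\langle f,f_*\rangle=vf'(1)+\int_0^\infty V''(1+x)\big(\theta_1f(x)+f(-x)\big)\,dx.\tag{17}$$

We have $|\theta_1f(x)|+|f(-x)|\le C\|f\|x^{1+H}$, so both sides of (17) are continuous in $f\in\mathcal K$. By Lemma 4(d), (17) holds on all of $\mathcal K$.

For admissible $f$ the integral in (17) is nonnegative. Thus $vf'(1)\le\langle f,f_*\rangle\le\sqrt v$, with equality for $f=f_*/\sqrt v$. Therefore
$$\kappa^2=\frac1v=\frac{\Gamma(H+\frac12)^2\sin\pi H}{\Gamma(2H)}.\qquad∎$$
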